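\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\im{\mathrm{i}}
\def\E{\mathbf{E}}\def\P{\mathbf{P}}\def\R{\mathbb{R}}
\def\eps{\varepsilon}\def\<{\langle}\def\>{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{\LARGE A short proof of the stochastic integral}

\smallskip

\noindent\textbf{\LARGE representations for the L\'evy forest}

\bigskip\bigskip

{\narrower

\noindent\textbf{Abstract:~} Li, Li and Zhang (arXiv, 2025) expressed the local times of the height process of a spectrally positive L\'evy process, taken at a hitting time, as stochastic integrals. They also showed that these local times solve the equation of Dawson and Li (Ann.\ Probab., 2012) for an explicit noise. We give shorter proofs of both results under the same hypotheses. The first follows from the stochastic Fubini theorem, applied to the approximation that defines the height process. The argument is the same with or without a Brownian component. The second follows by comparing two bounded exponential martingales. No time change or decomposition of the forest at a level is needed.

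\bigskip

\noindent\textbf{Keywords and phrases:~} Height process, local time, stochastic Fubini theorem, Ray--Knight theorem, continuous-state branching process, strong solution.

\medskip

\noindent\textbf{2020 Mathematics Subject Classification:~} 60G51, 60J55, 60J80

}

\section{Introduction}

The law of a critical or subcritical \textit{continuous-state branching process} (CB-process) is specified by its \textit{branching mechanism}
\begin{align*}
\psi(\lambda)= \alpha\lambda+\beta\lambda^2+\int_0^\infty(\e^{-\lambda z}-1+\lambda z)\pi(\d z),\quad \lambda\ge0,
\end{align*}
where $\alpha,\beta\ge0$ and $\int_0^\infty(z\wedge z^2)\pi(\d z)<\infty$. Started from $x$, the process has Laplace transform $\e^{-xv_t(\lambda)}$ at time $t$, where $\partial_tv_t(\lambda)=-\psi(v_t(\lambda))$ and $v_0(\lambda)=\lambda$. Throughout, $\int_a^b$ stands for $\int_{(a,b]}$.

Such a process can be built from two independent noises: a Gaussian white noise $W(\d s,\d u)$ on $(0,\infty)^2$ with intensity $\d s\d u$, and a Poisson random measure $M(\d s,\d z,\d u)$ on $(0,\infty)^3$ with intensity $\d s\pi(\d z)\d u$. With a tilde denoting compensation, put
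\begin{align}\label{noise}
L(\d s,\d u)=-\alpha\,\d s\d u+\sqrt{2\beta}\,W(\d s,\d u)+\int_{\{0<z<\infty\}}z\tilde M(\d s,\d z,\d u).
\end{align}
Dawson and Li \cite[Theorem~3.1]{DaL12} proved that for each $x\ge0$ the equation
\begin{align}\label{DL}
Y_t=x+\int_0^t\int_0^{Y_{s-}}L(\d s,\d u),\quad t\ge0,
\end{align}
has a pathwise unique nonnegative c\`adl\`ag strong solution, which is a CB-process with mechanism $\psi$. An earlier equation of this kind is due to Bertoin and Le~Gall \cite{BeL06}.

The genealogy of the population is described by the \textit{height process} of Le~Gall and Le~Jan \cite{LeL98} and Duquesne and Le~Gall \cite{DLG02}. Their Ray--Knight theorem identifies the law of its local times with the law of the solution of \eqref{DL}. For $\beta>0$, a Tanaka formula for these local times was found by Li, Pardoux and Wakolbinger \cite{LPW22}. In the Brownian setting, A\"id\'ekon, Hu and Shi \cite{AHS24} turned the identity in law into a pathwise one by constructing the white noise from the Brownian motion. Li, Li and Zhang \cite{LLZ25} did the same for general $\psi$. The purpose of this note is to give simpler proofs of their results.

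We work on a complete probability space with a filtration $(\mathscr G_t)$ satisfying the usual hypotheses. It carries a standard $(\mathscr G_t)$-Brownian motion $B$ and a $(\mathscr G_t)$-Poisson random measure $N(\d s,\d z)$ on $(0,\infty)^2$ with intensity $\d s\pi(\d z)$. Set
\begin{align*}
\xi_t=-\alpha t+\sqrt{2\beta}B_t+\int_0^t\int_0^\infty z\tilde N(\d s,\d z),\qquad I_s(t)=\inf_{s\le r\le t}\xi_r.
\end{align*}
For $x\ge0$ the time $T_x=\inf\{t\ge0:\xi_t=-x\}$ is a.s.\ finite. The height $H_t$ is the local time that the path of $\xi$, reversed at time $t$, accumulates at its supremum. Explicitly,
\begin{align}\label{Hdef}
H_t=\lim_{\eps\to0+}\frac1\eps\int_0^t1_{\{\xi_s-I_s(t)\le\eps\}}\d s\quad\text{in probability};
\end{align}
see \cite[Lemma~1.1.3 and Definition~1.2.1]{DLG02}. As in \cite{LLZ25}, we impose \textit{Grey's condition} $\int_1^\infty\d u/\psi(u)<\infty$ and take the continuous version of $H$ provided by \cite[Theorem~1.4.3]{DLG02}. Let $L_t(a)$ be the local time of $H$ at level $a$ up to time $t$. Denote by $\mathscr L_2$ and $\mathscr L_3(\pi)$ the spaces of Borel functions that are square integrable on $\{s\le t\}$, for every $t$, with respect to $\d s\d u$ and $\d s\pi(\d z)\d u$, respectively. The following three statements are the main results of \cite{LLZ25}, with the same numbering.

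\begin{theorem}\label{th1}
For every $x\ge0$ and $a\ge0$, almost surely,
\begin{align}\label{rep}
L_{T_x}(a)=x+\int_0^{T_x}1_{\{H_s\le a\}}\d\xi_s.
\end{align}
\end{theorem}

\begin{proposition}\label{pr2}
There are a Gaussian white noise $W$ and an independent Poisson random measure $M$, with the intensities given above, such that for $t\ge0$, $f\in\mathscr L_2$ and $g\in\mathscr L_3(\pi)$,
\begin{align}
\int_0^t\!\int_0^\infty f(s,u)W(\d s,\d u)&=\int_0^\infty1_{\{H_s\le t\}}f(H_s,L_s(H_s))\d B_s,\label{Wdef}\\
\int_0^t\!\int_0^\infty\!\!\int_0^\infty g(s,z,u)\tilde M(\d s,\d z,\d u)&=\int_0^\infty\!\!\int_0^\infty1_{\{H_s\le t\}}g(H_s,z,L_s(H_s))\tilde N(\d s,\d z).\label{Mdef}
\end{align}
\end{proposition}

\begin{theorem}\label{th3}
Form the noise \eqref{noise} from the pair $(W,M)$ of Proposition~\ref{pr2}. For every $x\ge0$, the pathwise unique solution of \eqref{DL} is a c\`adl\`ag modification of $t\mapsto L_{T_x}(t)$.
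\end{theorem}

In \cite{LLZ25}, Theorem~\ref{th1} is proved in two cases. For $\beta>0$ it is deduced from the Tanaka formula of \cite{LPW22}. For $\beta=0$ the proof starts from the Ray--Knight theorem and matches the jumps of the CB-process with those of $\xi$ by pruning the forest. Theorem~\ref{th3} then requires a study of the $\sigma$-algebras generated by the exploration process above and below a level, and a conversion of stochastic integrals from one filtration to another.

Here Theorem~\ref{th1} is obtained for all $\beta\ge0$ by exchanging two integrals. For Theorem~\ref{th3} we show that the local time process and the strong solution of \eqref{DL} have the same joint law with the noise, which forces them to be equal. The following discrete computation motivates the first argument; it is not used in the proofs.

\smallskip\noindent\textbf{Example.~} In a forest of $x$ finite rooted trees, let $|n|$ be the generation of a vertex $n$ and $\Delta_n+1$ its number of children. The sum of $\Delta_n$ over a vertex and all its descendants is $-1$. Grouping vertices by their ancestor in generation $a$ gives
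\begin{align*}
\#\{n:|n|=a\}=-\sum_n1_{\{|n|\ge a\}}\Delta_n=x+\sum_n1_{\{|n|<a\}}\Delta_n.
\end{align*}
In \eqref{Hdef}, the times $s$ with $\xi_s-I_s(t)\le\eps$ play the part of the ancestors of $t$. The descendants of $s$ then form an interval, over which $\xi$ changes by exactly $-\eps$.

\smallskip

Several ingredients are borrowed. The construction of the noises in Section~4 is that of \cite{AHS24,LLZ25}. Exponential martingales involving $\psi(w)-w'$, as in Section~5, were obtained for $\beta=0$ by Abraham and Delmas \cite[Corollary~2.6]{AbD07} from the resolvent of the exploration process. Determining a conditional law order by order in the noise is an idea from chaos expansions \cite{VeK76,LeR02}, and the passage from equal joint laws to pathwise equality is familiar from Yamada--Watanabe theory; see \cite{Che02}. No result of these papers is assumed.

Section~2 lists the facts we quote and studies the approximation \eqref{Hdef}. Theorem~\ref{th1}, Proposition~\ref{pr2} and Theorem~\ref{th3} are proved in Sections~3, 4 and~5, in that order.

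\section{Preliminaries}

Besides \eqref{Hdef} and continuity, we need two basic properties of $H$. Write $m_s(t)=\min_{s\le r\le t}H_r$, and let $H^{(s)}$ be the height process of $(\xi_{s+r}-\xi_s:r\ge0)$. First, by \cite[Lemma~1.4.5]{DLG02}, for fixed $s\le t$ we have a.s.
\begin{align}\label{shift}
H_t=m_s(t)+H^{(s)}_{t-s}.
\end{align}
Second, by \cite[Proposition~1.3.3]{DLG02}, the local time is jointly measurable, it is continuous and increasing in $t$, and a.s.
\begin{align}\label{occ}
\int_0^tg(H_s)\d s=\int_0^\infty g(a)L_t(a)\d a\quad\text{for all $t\ge0$ and Borel $g\ge0$.}
\end{align}
The same proposition gives, for each $a\ge0$,
\begin{align}\label{Lapprox}
L_t(a)=\lim_{\delta\to0+}\frac1\delta\int_0^t1_{\{a<H_s\le a+\delta\}}\d s
\end{align}
in probability, uniformly for $t$ in compact sets. In particular \eqref{Lapprox} holds at $t=T_x$.

From stochastic calculus we use It\^o's formula and the dominated convergence and Fubini theorems for stochastic integrals \cite[Chapter~IV, Theorems~32 and~64]{Pro04}. The last one allows $\int_0^t\d s$ and $\int_0^t\d\xi_r$ to be exchanged for a bounded integrand that is measurable for the product of the Borel $\sigma$-algebra in $s$ and the predictable $\sigma$-algebra in $(r,\omega)$. Separating the drift and the jumps larger than one from $\xi$ leaves a square integrable martingale, so for predictable $\phi$,
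\begin{align}\label{L1}
\E\Big|\int_0^t\phi_r\d\xi_r\Big|\le C_t\Big(\E\int_0^t\phi_r^2\d r\Big)^{1/2},
\end{align}
where $C_t$ depends only on $t$ and $\psi$.

For $\eps>0$ let $\tau_\eps(s)=\inf\{r\ge s:\xi_r<\xi_s-\eps\}$. Since $\xi$ has no negative jumps,
\begin{align}\label{tau}
\xi_{\tau_\eps(s)}=\xi_s-\eps,\qquad\{t\le\tau_\eps(s)\}=\{\xi_s-I_s(t)\le\eps\}\quad\text{for }s\le t.
\end{align}
Define two random measures on $[0,t]$ by
\begin{align*}
\mu_t^\eps(\d s)=\eps^{-1}1_{\{t\le\tau_\eps(s)\}}\d s,\qquad\mu_t[0,s]=m_s(t).
\end{align*}
The measure $\mu_t$ has no atoms, as $s\mapsto m_s(t)$ is continuous and $m_0(t)=0$. This function is constant near any $s$ with $H_s>m_s(t)$, so $H_s=m_s(t)$ for $\mu_t$-a.e.\ $s$. Hence, for $F\in C^1(\R_+)$,
\begin{align}\label{chain}
\int_0^rF'(H_s)\mu_t(\d s)=F(m_r(t))-F(0),\quad0\le r\le t.
\end{align}

\begin{lemma}\label{lemmu}
Fix $t\ge0$. As $\eps\to0$, the measure $\mu_t^\eps$ converges weakly to $\mu_t$, in probability. Moreover, with $q=\psi(1)>0$, we have $\E(\mu_t^\eps[0,t]^3)\le6q^{-3}\e^{3qt}$ for all $\eps>0$.
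\end{lemma}

\begin{proof}
Apply \eqref{Hdef} to $\xi$ and to its shift at time $s$. By \eqref{shift},
\begin{align*}
\mu_t^\eps[0,s]=\mu_t^\eps[0,t]-\mu_t^\eps(s,t]\to H_t-H^{(s)}_{t-s}=\mu_t[0,s]
\end{align*}
in probability. Every sequence $\eps_n\to0$ has a subsequence along which this holds a.s.\ for $s=t$ and all rational $s<t$. The first assertion follows.

Let $\tau=\tau_\eps(0)$ and $p(r)=\P(\tau\ge r)$. Optional stopping of the martingale $\e^{-\xi_r-qr}$, which is bounded up to $\tau$, gives $\E\e^{-q\tau}=\e^{-\eps}$. Therefore
\begin{align*}
\int_0^tp(r)\d r\le\e^{qt}\int_0^\infty\e^{-qr}p(r)\d r=q^{-1}\e^{qt}(1-\e^{-\eps})\le\eps q^{-1}\e^{qt}.
\end{align*}
For $s_1<s_2<s_3<s_4=t$, the three events $\{s_{j+1}\le\tau_\eps(s_j)\}$ are independent, and the $j$-th contains $\{t\le\tau_\eps(s_j)\}$. Thus
\[
\E(\mu_t^\eps[0,t]^3)\le\frac6{\eps^3}\int_{0<s_1<s_2<s_3<t}\prod_{j=1}^3p(s_{j+1}-s_j)\,\d s_1\d s_2\d s_3\le6q^{-3}\e^{3qt}.\qedhere
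\]
\end{proof}

\section{The local time process}

The following It\^o formula is the main step.

\begin{proposition}\label{prIto}
Let $F\in C^1(\R_+)$ have a bounded derivative. For every $t\ge0$, almost surely,
\begin{align}\label{Ito}
\int_0^tF(H_s)\d\xi_s+\int_0^tF'(H_s)\d s-F(0)I_0(t)=\int_0^tF(m_r(t))\,\d_rI_r(t).
\end{align}
\end{proposition}

\begin{proof}
The function $r\mapsto I_r(t)$ is right-continuous and increases from $I_0(t)$ to $\xi_t$. So \eqref{Ito} holds for constants, and we may assume $F(0)=0$. Put
\begin{align*}
\phi_r^\eps=\int_0^rF'(H_s)\mu_r^\eps(\d s)=\frac1\eps\int_0^tF'(H_s)1_{\{s<r\le\tau_\eps(s)\}}\d s,\quad r\le t.
\end{align*}
The last integrand is bounded, left-continuous in $r$, and $\mathscr B(\R_+)\otimes\mathscr G_r$-measurable in $(s,\omega)$ for each $r$. The stochastic Fubini theorem and \eqref{tau} give
\begin{align}\label{fub}
\int_0^t\phi_r^\eps\d\xi_r&=\frac1\eps\int_0^tF'(H_s)\big(\xi_{t\wedge\tau_\eps(s)}-\xi_s\big)\d s\notag\\
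&=-\int_0^tF'(H_s)\d s+\int_0^tF'(H_s)(\xi_t-\xi_s+\eps)\mu_t^\eps(\d s).
\end{align}

Let $\eps\to0$. By Lemma~\ref{lemmu} and \eqref{chain}, we have $\phi_r^\eps\to F(H_r)$ in probability for each $r$, and the family $(\phi^\eps)$ is bounded in $L^3([0,t]\times\Omega)$. It therefore converges in $L^2([0,t]\times\Omega)$. By \eqref{L1}, the left side of \eqref{fub} tends to $\int_0^tF(H_r)\d\xi_r$.

For $\mu_t^\eps$-a.e.\ $s$ we have $0\le\xi_s-I_s(t)\le\eps$. Replacing $\xi_t-\xi_s+\eps$ by $\xi_t-I_s(t)$ thus changes the last term of \eqref{fub} by at most $\eps\|F'\|_\infty\mu_t^\eps[0,t]$, which tends to zero in probability. The new integrand is bounded in $s$ and has at most countably many discontinuities, while $\mu_t$ has no atoms. By Lemma~\ref{lemmu}, the term converges in probability to
\begin{align*}
\int_0^tF'(H_s)(\xi_t-I_s(t))\mu_t(\d s)=\int_0^t\d_rI_r(t)\int_0^rF'(H_s)\mu_t(\d s).
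\end{align*}
By \eqref{chain}, this is the right side of \eqref{Ito}.
\end{proof}

\begin{corollary}\label{cor}
{\rm(i)} If $F$ is as in Proposition~\ref{prIto} and $F\ge0$, then a.s.
\begin{align}\label{lower}
\int_0^tF(H_s)\d\xi_s+\int_0^tF'(H_s)\d s\ge-xF(0)\quad\text{for all }t\le T_x.
\end{align}
{\rm(ii)} If $F(a)=F(0)+\int_0^ag(y)\d y$ with $g$ bounded and Borel, then a.s.
\begin{align}\label{atT}
\int_0^{T_x}F(H_s)\d\xi_s+\int_0^{T_x}g(H_s)\d s=-xF(0).
\end{align}
\end{corollary}

\begin{proof}
Let $J_t$ be the left side of \eqref{Ito}. For each $t$ we have a.s.
\begin{align*}
|J_t|\le(\xi_t-I_0(t))\max_{[0,H_t]}|F|,\qquad\text{and}\quad J_t\ge0\ \text{ if }F\ge0.
\end{align*}
By right-continuity, these bounds hold a.s.\ for all $t$ at once. Since $I_0(t)\ge-x$ for $t\le T_x$, we get (i). Since $\xi_{T_x}=I_0(T_x)=-x$, we get $J_{T_x}=0$, which is (ii) for continuous $g$. By dominated convergence for stochastic integrals, \eqref{atT} is preserved under bounded pointwise limits of $g$. The monotone class theorem completes the proof.
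\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Take $F(0)=0$ and $g=\delta^{-1}1_{(a,a+\delta]}$ in \eqref{atT}. Then $0\le F\le1$, and $F\to1_{(a,\infty)}$ pointwise as $\delta\to0$. Dominated convergence and \eqref{Lapprox} yield
\begin{align}\label{above}
L_{T_x}(a)=-\int_0^{T_x}1_{\{H_s>a\}}\d\xi_s.
\end{align}
This is \eqref{rep}, because $\xi_{T_x}=-x$.
\end{proof}

\section{The time-space noises}

Write $\ell_s=L_s(H_s)$. In stochastic integrals we identify $\ell_s$ with the predictable process $\liminf_nn\int_0^s1_{\{H_s<H_r\le H_s+1/n\}}\d r$. The two agree for a.e.\ $s$, by \eqref{occ} and Lebesgue's differentiation theorem. Functions on $(0,\infty)^2$ or $(0,\infty)^3$ are taken to be zero outside these sets.

Call $(f,g)$ a \textit{test pair} if $f$ and $g$ are real continuous functions with compact support in $(0,\infty)^2$ and $(0,\infty)^3$, respectively. For such a pair and $\lambda\ge0$ set
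\begin{align}
k(a,u,\lambda)&=-\tfrac12f(a,u)^2-\im\sqrt{2\beta}\,\lambda f(a,u)+\int_0^\infty\big(\e^{\im g(a,z,u)}-1\big)\e^{-\lambda z}\pi(\d z),\label{kdef}\\
U_t&=\int_0^tf(H_s,\ell_s)\d B_s+\int_0^t\int_0^\infty g(H_s,z,\ell_s)N(\d s,\d z).\notag
\end{align}
The function $k$ vanishes for $(a,u)$ outside a compact set, and it is bounded for bounded $\lambda$. It is chosen so that
\begin{align}\label{alg}
\psi(\lambda)+k=\alpha\lambda+\tfrac12\big(\im f-\sqrt{2\beta}\lambda\big)^2+\int_0^\infty\big(\e^{\im g-\lambda z}-1+\lambda z\big)\pi(\d z).
\end{align}
For a bounded predictable process $\lambda_s\ge0$, let
\begin{align}\label{Z}
Z_t=\exp\Big\{\im U_t-\int_0^t\lambda_s\d\xi_s-\int_0^t\big[\psi(\lambda_s)+k(H_s,\ell_s,\lambda_s)\big]\d s\Big\}.
\end{align}
This is a local martingale, since It\^o's formula and \eqref{alg} give
\begin{align*}
\frac{\d Z_t}{Z_{t-}}=\big(\im f(H_t,\ell_t)-\sqrt{2\beta}\lambda_t\big)\d B_t+\int_{\{z>0\}}\big(\e^{\im g(H_t,z,\ell_t)-\lambda_tz}-1\big)\tilde N(\d t,\d z).
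\end{align*}

\begin{lemma}\label{lemocc}
Almost surely, $L_\infty(a)=\infty$ for a.e.\ $a>0$, and for all $t\in[0,\infty]$ and Borel $\varphi\ge0$,
\begin{align}\label{occ2}
\int_0^t\varphi(H_s,\ell_s)\d s=\int_0^\infty\d a\int_0^{L_t(a)}\varphi(a,u)\d u.
\end{align}
In particular, $s\mapsto(H_s,\ell_s)$ maps Lebesgue measure to Lebesgue measure on $(0,\infty)^2$.
\end{lemma}

\begin{proof}
By \eqref{occ}, the measures $\d s\,\delta_{H_s}(\d a)$ and $\d a\,\d_sL_s(a)$ agree on rectangles, so they are equal. Integrate $\varphi(a,L_s(a))1_{\{s\le t\}}$ against both and substitute $u=L_s(a)$ to get \eqref{occ2}.

Fix $a>0$ and put $\phi(y)=v_{a-y}(1)$ for $y\le a$ and $\phi(y)=0$ for $y>a$. Then
\begin{align*}
\phi(y)=v_a(1)+\int_0^y\psi(\phi(r))\d r-1_{\{y>a\}}.
\end{align*}
Take $f=g=0$ and $\lambda_s=\phi(H_s)$ in \eqref{Z}. By \eqref{atT} and \eqref{above}, $Z_{T_x}=\exp\{xv_a(1)-L_{T_x}(a)\}$. As $Z$ is a positive local martingale, $\E\e^{-L_{T_x}(a)}\le\e^{-xv_a(1)}$. Here $v_a(1)>0$, because $\psi$ is locally Lipschitz and $\psi(0)=0$. Letting $x\to\infty$ gives $L_\infty(a)=\infty$ a.s., and Fubini's theorem finishes the proof.
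\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr2}]
For $f\in L^2(\d a\d u)$ let $W(f)=\int_0^\infty f(H_s,\ell_s)\d B_s$. Let $M$ be the image of $N$ under $(s,z)\mapsto(H_s,z,\ell_s)$, and write $M(g)=\int g\,\d M$. By Lemma~\ref{lemocc}, $W$ is a linear isometry into $L^2(\P)$, and $M$ has mean measure $\d a\pi(\d z)\d u$.

Take a test pair and $\lambda_s=0$ in \eqref{Z}. By Lemma~\ref{lemocc}, the local martingale $Z$ is bounded, and the identity $\E Z_\infty=1$ reads
\begin{align*}
\E\e^{\im W(f)+\im M(g)}=\exp\Big\{-\frac12\iint f^2\,\d a\d u+\iiint(\e^{\im g}-1)\,\d a\pi(\d z)\d u\Big\}.
\end{align*}
Hence $W$ is a Gaussian white noise and $M$ is an independent Poisson random measure. Formula \eqref{Wdef} holds by definition. For bounded $g$ with compact support, \eqref{Mdef} follows from the definition of $M$ and, for the compensators, from Lemma~\ref{lemocc}. It extends to $\mathscr L_3(\pi)$ because both sides are $L^2$-isometries in $g1_{\{s\le t\}}$.
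\end{proof}

\section{The Ray--Knight theorem}

Fix $x\ge0$ and put $X_a=L_{T_x}(a)$. Let $(\mathscr F_t)$ be the augmented natural filtration of the noises $(W,M)$ just constructed, and let $Y$ be the strong solution of \eqref{DL} in this filtration. We must show that $X_a=Y_a$ a.s.\ for each $a$.

We view $X$ and $Y$ as random elements of the Polish space $S$ of nonnegative functions in $L^1_{\rm loc}(\R_+)$. Let $C_c^+$ be the set of nonnegative continuous functions on $\R_+$ with compact support, and write $\<h,y\>=\int_0^\infty h(a)y(a)\d a$. The functions $y\mapsto\e^{-\<h,y\>}$, $h\in C_c^+$, form a multiplicative class that contains $1$ and generates the Borel $\sigma$-algebra of $S$. Their integrals therefore determine a finite signed measure on $S$.

Given $h\in C_c^+$, let $w$ be the compactly supported $C^1$ function on $\R_+$ with
\begin{align}\label{ode}
\psi(w)-w'=h.
\end{align}
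It is found by solving backwards from the value $0$ at a point beyond the support of $h$. The solution stays in $[0,\<h,1\>]$, since $\psi\ge0$ is locally Lipschitz and $\psi(0)=0$. Given also a test pair $(f,g)$, put $U=W(f)+M(g)$ and
\begin{align*}
\Psi(y)=\int_0^\infty\d a\int_0^\infty k\big(a,u,w(a)1_{\{u\le y(a)\}}\big)\d u,\quad y\in S.
\end{align*}
The function $\Psi$ is bounded and continuous.

\begin{lemma}\label{lemkey}
For every $h\in C_c^+$ and every test pair,
\begin{align}\label{key}
\E\e^{\im U-\<h,X\>-\Psi(X)}=\e^{-xw(0)}=\E\e^{\im U-\<h,Y\>-\Psi(Y)}.
\end{align}
\end{lemma}

\begin{proof}
Take $\lambda_s=w(H_s)1_{\{s\le T_x\}}$ in \eqref{Z}. By Corollary~\ref{cor} and \eqref{ode},
\begin{align*}
-\int_0^t\lambda_s\d\xi_s-\int_0^t\psi(\lambda_s)\d s\le xw(0)-\int_0^{t\wedge T_x}h(H_s)\d s,
\end{align*}
and for $t\ge T_x$ both sides equal $xw(0)-\<h,X\>$. By Lemma~\ref{lemocc}, the integral $\int_0^\infty|k(H_s,\ell_s,\lambda_s)|\d s$ is bounded by a constant. Using \eqref{occ2} at $t=T_x$ and $t=\infty$, we find
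\begin{align*}
\int_0^\infty k(H_s,\ell_s,\lambda_s)\d s=\int_0^\infty\Big[\int_0^{X_a}k(a,u,w(a))\d u+\int_{X_a}^\infty k(a,u,0)\d u\Big]\d a=\Psi(X).
\end{align*}
Thus $Z$ is a bounded martingale, and $\E Z_\infty=1$ is the first equality.

For the second, put $\lambda(a,u)=w(a)1_{\{u\le Y_{a-}\}}$, $U_t^*=W(f1_{\{a\le t\}})+M(g1_{\{a\le t\}})$ and
\begin{align*}
Z_t^*=\exp\Big\{\im U_t^*-\int_0^tw(a)\d Y_a-\int_0^t\d a\int_0^\infty\big[\psi(\lambda(a,u))+k(a,u,\lambda(a,u))\big]\d u\Big\}.
\end{align*}
By \eqref{DL}, $\int_0^tw(a)\d Y_a=\int_0^t\int_0^\infty\lambda(a,u)L(\d a,\d u)$. So It\^o's formula and \eqref{alg} show, as for $Z$, that $Z^*$ is an $(\mathscr F_t)$-local martingale. We have $\int_0^\infty\psi(\lambda(a,u))\d u=\psi(w(a))Y_{a-}$, and integration by parts gives
\begin{align*}
-\int_0^tw(a)\d Y_a-\int_0^t\psi(w(a))Y_a\d a=xw(0)-w(t)Y_t-\int_0^th(a)Y_a\d a.
\end{align*}
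This is at most $xw(0)$, and it equals $xw(0)-\<h,Y\>$ for large $t$. Hence $Z^*$ is bounded too, and $\E Z_\infty^*=1$ is the second equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Fix a test pair. The variable $U$ is the sum of a Gaussian variable and a compound Poisson variable with bounded jumps, so $\E\e^{|U|}<\infty$. Define finite signed measures on $S$ by
\begin{align*}
\nu_n(A)=\E\big[U^n\big(1_A(X)-1_A(Y)\big)\big],\quad n\ge0.
\end{align*}
We show by induction that they all vanish. Given $h\in C_c^+$, let $\Psi_\theta$ be the function $\Psi$ for the test pair $(\theta f,\theta g)$. By \eqref{kdef}, $\Psi_0=0$, and $\Psi_\theta(y)$ is smooth in $\theta$, with each derivative bounded uniformly in $|\theta|\le1$ and $y\in S$. Write \eqref{key} for $(\theta f,\theta g)$ and differentiate $n$ times at $\theta=0$:
\begin{align*}
\sum_{j=0}^n\binom nj\im^j\int_S\e^{-\<h,y\>}\Big[\partial_\theta^{\,n-j}\e^{-\Psi_\theta(y)}\Big]_{\theta=0}\nu_j(\d y)=0.
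\end{align*}
If $\nu_j=0$ for all $j<n$, which is no condition when $n=0$, this reduces to $\int_S\e^{-\<h,y\>}\nu_n(\d y)=0$. As $h$ is arbitrary, $\nu_n=0$.

Summing the exponential series, we obtain $\E[\e^{\im U}(1_A(X)-1_A(Y))]=0$ for every Borel set $A\subset S$. As the test pair varies, the variables $U$ form a vector space that generates $\mathscr F_\infty$ up to null sets. Uniqueness of Fourier transforms then gives
\begin{align*}
\E\big[1_A(X)-1_A(Y)\,\big|\,\mathscr F_\infty\big]=0.
\end{align*}
Since $Y$ is a strong solution, the event $\{Y\notin A\}$ belongs to $\mathscr F_\infty$. Integrating over it yields $\P(X\in A,\,Y\notin A)=0$. Letting $A$ run through a countable base of $S$, we conclude that a.s.\ $X_a=Y_a$ for a.e.\ $a$.

Finally, fix any $a\ge0$. By \eqref{occ}, \eqref{Lapprox} and the right-continuity of $Y$,
\begin{align*}
X_a=\lim_{\delta\to0+}\frac1\delta\int_a^{a+\delta}X_r\d r=\lim_{\delta\to0+}\frac1\delta\int_a^{a+\delta}Y_r\d r=Y_a\quad\text{a.s.},
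\end{align*}
the limits being in probability. So $Y$ is a c\`adl\`ag modification of $a\mapsto L_{T_x}(a)$.
\end{proof}

\end{document}
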